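\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\Cp{\mathbb{C}_p}
\newcommand\Zbar{\overline{\mathbb{Z}}_p}
\newcommand\PP{\mathbb{P}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fB{\mathfrak{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cY{\mathcal{Y}}
\newcommand\sO{\mathscr{O}}
\newcommand\SL{\mathbf{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[Connectedness of monodromy groups]{Connectedness of monodromy groups of vector bundles on $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

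\begin{abstract}
In \cite{kas}, R. Kasprowitz used the $p$-adic correspondences of Deninger--Werner and Faltings to show that a vector bundle on a $p$-adic curve which is trivial modulo $p^q$, with $q>\frac1{p-1}$, has a connected Tannaka dual group. We give a short proof that uses neither correspondence, and we show that the bound is sharp for every $p$. We also simplify the application to kernel bundles.
\end{abstract}

\maketitle

\section{Introduction}

Tannaka duality attaches an algebraic group $G_E$ to every semistable vector bundle $E$ of degree $0$ on a smooth projective curve in characteristic $0$. For polystable bundles over $\mathbb C$, it is the Zariski closure of the image of the Narasimhan--Seshadri representation. Over $\Cp$, C. Deninger and A. Werner \cite{dw1} constructed representations $\rho_E$ of the \'etale fundamental group for a large class of bundles, and R. Kasprowitz \cite{kas} derived from their theory a criterion for $G_E$ to be connected. The aim of this paper is to prove this criterion directly.\medskip

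Let $X$ be a smooth, connected and projective curve over $\Cp$ and let $q\in\mathbb Q^+$. A bundle on $X$ is \emph{trivial modulo $p^q$} if it extends to a vector bundle on some model of $X$ whose reduction modulo $p^q$ is trivial. The main result is the following.

\begin{thm}\label{main}
Let $E$ be a vector bundle on $X$ which is trivial modulo $p^q$, with $q>\frac1{p-1}$. Then $E$ is semistable of degree $0$ and $G_E$ is connected.
\end{thm}

This is Theorem 1.1 of \cite{kas}, except that the statement there also admits the boundary case $p=2$, $q=1$. In that case the assertion is false, essentially because $-1\equiv1$ modulo $2$; see Example \ref{sharp}. We show that $G_E/G_E^0$ is then killed by $2$.\medskip

The only earlier proof we know is the one in \cite{kas}; the result is restated and applied in \cite{kk}, Section 7. That proof extends the construction of $\rho_E$ to fractional powers of $p$ and shows that $\rho_E\equiv1$ modulo $p^q$. It then passes from the image of $\rho_E$ to $G_E$ by a comparison (\cite{kas}, Proposition 3.6, stated for polystable $E$ and semisimple $\rho_E$) which rests on a full faithfulness theorem from G. Faltings' $p$-adic Simpson correspondence \cite{fal}.

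Our proof needs neither $\rho_E$ nor Faltings' theorem, and no semistable or cohomologically flat models. Its geometric input is that the special fibre of a model is connected and that degrees are preserved under specialization. These two facts give one lemma on subbundles, which we apply twice. First, it shows that every bundle in the Tannaka category of $E$ is trivial modulo $p^q$. Second, it shows that global sections of such bundles are constant modulo $p^q$. But if $G_E$ is disconnected, some section on a covering of $X$ takes two values that differ by a nontrivial root of unity.

The degree argument in the lemma is adapted from \cite{dw2}, Theorem 9, where it is used for strongly semistable reduction. The construction of the covering goes back to M. Nori \cite{nori}; compare also \cite{dw2}, Theorem 16. The concluding estimate for roots of unity is the classical argument of Minkowski and Serre, and it plays the same role in \cite{kas}.\medskip

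We also recover the application given in \cite{kas}, Theorem 1.2, with a more precise conclusion. The meaning of ``sufficiently high degree'' is fixed in Section \ref{kernel}.

\begin{thm}\label{appl}
Let $E$ be a stable bundle of degree $0$ and rank $r\ge2$ on $\PP^r_{\Cp}$ which is the cokernel of an injection $\bigoplus_{i=1}^c\sO(a_i)\to\bigoplus_{j=1}^{c+r}\sO(b_j)$. Let $X\subset\PP^r_{\Cp}$ be a curve of sufficiently high degree such that $E|_X$ is trivial modulo $p^q$, where $q>\frac1{p-1}$ or $(p,q)=(2,1)$. Then:
\begin{enumerate}
\item $E|_X$ is stable and has strongly semistable reduction of degree $0$.
\item The fibre $E_x$ is a tensor product of spaces $V_1,\dots,V_m$ of pairwise coprime dimensions $\geq 2$, and $G_{E|_X}=\prod_i\SL(V_i)$. Thus this group is connected and semisimple, with all factors of type $A$.
\item If $r$ is a prime power or $\dim H^0(X,E^{\otimes r})\le3$, then $G_{E|_X}=\SL(E_x)$.
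\end{enumerate}
\end{thm}

The second section contains the notation and the lemma on subbundles. In the third section we prove Theorem \ref{main}, together with its counterpart for the Zariski closure of the image of $\rho_E$. The last two sections serve only for Theorem \ref{appl}. The fourth reduces it to a statement on tensor invariants, and the fifth proves that statement without the weight estimates and the computer calculation of \cite{kas}, Section 5. The separate results of \cite{kas} on analytic monodromy groups are not considered here.

\section{Vector bundles on models of $p$-adic curves}

We write $\fo$ for the valuation ring of $\Cp$, $k$ for its residue field and $\|\cdot\|$ for the maximum norm on $\Cp^r$, with $|p|=p^{-1}$. Throughout, $t\in\fo$ satisfies $0<|t|<1$. A \emph{curve} is smooth, connected and projective over $\Cp$. A \emph{model} of a curve $X$ is a proper, flat and finitely presented $\fo$-scheme $\fX$ with generic fibre $X$. This includes the models of \cite{kas}, which come from $\Zbar$ by base change. Subbundles are locally direct summands.

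We use three standard facts.
\begin{enumerate}
\item[(a)] A flat $\fo$-scheme of finite type is finitely presented (\cite{st}, Tag 053E).
\item[(b)] The special fibre $\fX_k$ of a model is connected (Zariski's connectedness theorem, \cite{st}, Tag 0AY8), and it is one-dimensional by flatness.
\item[(c)] A line bundle $\cL$ on $\fX$ satisfies $\deg\cL|_X=\sum_Cm_C\deg\cL|_C$, where $C$ runs over the reduced irreducible components of $\fX_k$ and $m_C\geq1$ are their multiplicities (\cite{blr}, \S9.1).
\end{enumerate}

By properness, $X(\Cp)=\fX(\fo)$. Since $\fo$ is local, for any open covering $(U_i)$ of $\fX$ each such point belongs to some $U_i(\fo)$.

\begin{defn}
A vector bundle $\cE$ of rank $r$ on $\fX$ is \emph{trivial modulo $t$} if there is an isomorphism $\cE/t\cong(\sO/t)^r$. We fix one and call its $r$ components the \emph{coordinates}. A bundle on $X$ is trivial modulo $t$ if it is the generic fibre of such a bundle on some model.
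\end{defn}

Equivalently, $\cE$ is given on an open covering $(U_i)$ by transition matrices $g_{ij}\equiv1$ modulo $t$. Indeed, by Nakayama's lemma the basis of $\cE/t$ lifts to a basis of $\cE$ near each point of $\fX_k$, and these neighbourhoods cover $\fX$ by properness. The property passes to pullbacks, duals, direct sums and tensor products of bundles on $\fX$.

\begin{lemma}\label{extend}
Let $\cE$ be a vector bundle on a model $\fX$ of $X$, with generic fibre $E$. Let $f:Y\to X$ be a morphism of curves and $F\subset f^*E$ a subbundle. Then $f$ extends to a morphism of models $\varphi:\cY\to\fX$ such that $F$ extends to a subbundle of $\varphi^*\cE$.
\end{lemma}

\begin{proof}
The pair $(f,F)$ defines a morphism from $Y$ to a Grassmann bundle $\mathrm{Gr}(\cE)$ over $\fX$. Choose an embedding $Y\subset\PP^N_{\Cp}$, and let $\cY$ be the reduced closure of the graph of this morphism in $\PP^N_\fo\times_\fo\mathrm{Gr}(\cE)$. It is proper with generic fibre $Y$. It has no $\fo$-torsion, so it is flat, and it is a model by (a). The tautological subbundle pulls back to an extension of $F$.
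\end{proof}

\begin{lemma}\label{key}
Let $\cE$ be trivial modulo $t$ and let $\cF\subset\cE$ be a subbundle of rank $s$ with $\deg\cF|_X\ge0$. Then $\deg\cF|_X=0$. If $s$ of the coordinates are linearly independent on the fibre of $\cF$ at one point of $\fX_k$, then they define an isomorphism $\cF/t\cong(\sO/t)^s$.
\end{lemma}

\begin{proof}
The line bundle $\cL=\det\cF^*$ is a quotient of $\bigwedge^s\cE^*$. Hence it is globally generated on $\fX_k$ and has degree $\ge0$ on every component. Since $\deg\cL|_X\le0$, all these degrees vanish by (c), and so does $\deg\cL|_X$.

The determinant of the $s$ chosen coordinates is a section of $\cL/t$. On each reduced component of $\fX_k$ it vanishes either identically or nowhere, because the degree is $0$. It is nonzero at one point, so by (b) it vanishes nowhere.
\end{proof}

\section{Connected components of the algebraic monodromy groups}

Fix $x\in X(\Cp)$. The semistable bundles of degree $0$ on $X$ form a neutral Tannaka category with fibre functor $F\mapsto F_x$ (see \cite{dw2}, Theorem 12, and \cite{dm} for the formalism). Its subobjects are the subbundles of degree $0$. For an object $E$, let $\fB_E$ be the full subcategory of subquotients of finite direct sums of the bundles $E^{\otimes a}\otimes(E^*)^{\otimes b}$. The group $G_E\subset\mathbf{GL}(E_x)$ is defined by the property that $F\mapsto F_x$ is a tensor equivalence from $\fB_E$ to the category of finite-dimensional $G_E$-modules. In particular $H^0(X,F)=F_x^{G_E}$.

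\begin{prop}\label{subquot}
If a bundle $E$ on $X$ is trivial modulo $t$, then it is semistable of degree $0$, and every object of $\fB_E$ is trivial modulo $t$.
\end{prop}

\begin{proof}
We have $\deg E=0$ by (c). Let $F\subset E$ be a subbundle of rank $s$ and degree $\ge0$, and extend it to a subbundle $\cF$ by Lemma \ref{extend}. The fibre of $\cF$ at a closed point of the special fibre is an $s$-dimensional subspace of $k^r$, so some $s$ coordinates are independent on it. By Lemma \ref{key}, $F$ has degree $0$ and is trivial modulo $t$. Thus $E$ is semistable, and triviality modulo $t$ passes to subbundles of degree $0$. By duality it passes to quotient bundles of degree $0$. Since it holds for finite direct sums of the $E^{\otimes a}\otimes(E^*)^{\otimes b}$, it holds throughout $\fB_E$.
\end{proof}

Let $\cE$ be given by matrices $g_{ij}\equiv1$ modulo $t$ on a covering $(U_i)$. A global section $w$ of its generic fibre is a family of column vectors $w_i$ of regular functions on $U_i\cap X$ with $w_i=g_{ij}w_j$. Such a section is almost constant:

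\begin{prop}\label{constant}
If $y\in U_i(\fo)$, $y'\in U_j(\fo)$ and $w_i(y)\ne0$, then
\[\|w_j(y')-w_i(y)\|\le|t|\,\|w_i(y)\|.\]
\end{prop}

\begin{proof}
Scale $w$ so that $c=w_i(y)$ has norm $1$, and let $a\in\fo$ with $|a|>|t|$. For all indices $\mu,\nu$ put
\[
v_\mu=\begin{pmatrix}(w_\mu-c)/a\\1\end{pmatrix},\qquad
h_{\mu\nu}=\begin{pmatrix}g_{\mu\nu}&(g_{\mu\nu}-1)c/a\\0&1\end{pmatrix}.
\]
The $h_{\mu\nu}$ arise from the matrices $\mathrm{diag}(g_{\mu\nu},1)$ by conjugation with a constant matrix, so they form a cocycle. They are integral and congruent to $1$ modulo $t/a$. Hence they define a bundle on $\fX$ which is trivial modulo $t/a$. Since $v_\mu=h_{\mu\nu}v_\nu$, the $v_\mu$ form a nowhere vanishing section of its generic fibre. This section spans a line subbundle of degree $0$, which we extend to a subbundle $\cF$ by Lemma \ref{extend}, pulling back the charts to the new model.

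For $z\in U_\mu(\fo)$ we have $z^*\cF=\Cp v_\mu(z)\cap\fo^{r+1}$. So the last coordinate is nonzero on the fibre of $\cF$ at the reduction of $z$ exactly when the last entry of $v_\mu(z)$ has maximal absolute value, that is, when $\|w_\mu(z)-c\|\le|a|$. This holds at $y$. By Lemma \ref{key} it holds at $y'$. Now let $|a|$ decrease to $|t|$.
\end{proof}

\begin{thm}\label{components}
Let $E$ be trivial modulo $t$. If $G_E/G_E^0$ has an element of order $m$, and $\zeta$ is a primitive $m$-th root of unity, then $|\zeta-1|\le|t|$.
\end{thm}

\begin{proof}
Let $R$ be the algebra of $\Cp$-valued functions on $\Gamma=G_E/G_E^0$. The group $G_E$ acts on it by left translations and $\Gamma$ by right translations. Under the tensor equivalence, $R$ corresponds to a commutative $\sO_X$-algebra $A$ in $\fB_E$ with an action of $\Gamma$. The isomorphism
\[R\otimes R\longrightarrow\prod_{\gamma\in\Gamma}R,\qquad u\otimes v\longmapsto(u\cdot\gamma v)_\gamma,\]
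is $G_E$-equivariant and so carries over to $A$. Hence $f:Y=\spec A\to X$ is an \'etale Galois covering with group $\Gamma$. It is connected because $H^0(Y,\sO_Y)=R^{G_E}=\Cp$.

The covering group acts on
\[H^0(Y,f^*A)=H^0(X,A\otimes A)=(R\otimes R)^{G_E}\]
through the first factor. The last space consists of the functions $(g,h)\mapsto u(h^{-1}g)$ with $u\in R$, so it is the regular representation of $\Gamma$. If $\gamma\in\Gamma$ has order $m$, there is therefore a nonzero section $w$ of $f^*A$ with
\[w(\gamma y)=\zeta\,w(y)\quad\text{in }A_{f(y)}\text{ for all }y\in Y(\Cp).\]

By Proposition \ref{subquot}, $A$ is given by transition matrices congruent to $1$ modulo $t$ on a covering $(U_i)$ of some model $\fX$. Extend $f$ to $\cY\to\fX$ by Lemma \ref{extend}, and pull back these charts. Choose $y$ with $w(y)\neq0$, and $i$ with $f(y)\in U_i(\fo)$. Then $y$ and $\gamma y$ both lie in the $i$-th chart, and $w_i(\gamma y)=\zeta w_i(y)$. Proposition \ref{constant}, applied on $\cY$, gives $|\zeta-1|\le|t|$.
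\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta$ be a root of unity of order $m>1$. It is well known that $|\zeta-1|=1$ if $m$ is not a power of $p$, and that $|\zeta-1|=p^{-1/(p^{n-1}(p-1))}$ if $m=p^n$. Thus $|\zeta-1|\ge p^{-1/(p-1)}$, with equality only for $m=p$. The claim follows from Proposition \ref{subquot} and Theorem \ref{components} with $t=p^q$.
\end{proof}

For $q=\frac1{p-1}$ the same argument shows that $G_E/G_E^0$ is killed by $p$. It can be nontrivial.

\begin{example}\label{sharp}
Let $\cY$ be an elliptic curve over $\Zbar$ with ordinary reduction, and let $P$ be a point of order $p$ with nonzero reduction. For $p=2$ one can take $v^2+uv=u^3+u$, of discriminant $-63$, and $P=(0,0)$. Then $\cY\to\fX=\cY/\langle P\rangle$ is an \'etale Galois covering. Let $\zeta$ be a primitive $p$-th root of unity. Along the action $(y,z)\mapsto(y+P,\zeta z)$, the trivial bundle $\cY\times\mathbb A^1$ descends to a line bundle $\cL$ on $\fX$. Modulo $\zeta-1$ this is the descent datum of $\sO_\fX$, so $\cL$ is trivial modulo $p^{1/(p-1)}$.

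The generic fibre $L$ over $\Cp$ satisfies $L^{\otimes p}\cong\sO$. It is nontrivial, since a global section of $L$ is a constant $c$ with $c=\zeta c$. Hence $G_L=\mu_p$. For $p=2$, this is a bundle which is trivial modulo $2$ and has a disconnected Tannaka dual group.
\end{example}

Theorem 3.12 of \cite{kas} also concerns the Zariski closure $\overline G_{\rho_E}$ of the image of $\rho_E$. We include this statement for completeness. It is the only place where $\rho_E$ occurs, and the second half of the proof is the argument of \cite{kas}.

\begin{prop}
Let $E$ be the generic fibre of a bundle $\cE$ which is trivial modulo $t$ on a model $\fX$ defined over $\Zbar$. Then Theorem \ref{components} also holds for $\overline G_{\rho_E}$. In particular, this group is connected if $|t|<p^{-1/(p-1)}$.
\end{prop}

\begin{proof}
Fix $\sigma\in\pi_1(X,x)$ and an integer $n$ with $|p^n|\le|t|$. We recall the definition of $\rho_E(\sigma)$ (\cite{dw1}, Corollary 3, Theorem 16 and Section 3). There is a morphism of models $\pi:\cY\to\fX$ such that $\pi^*\cE$ is trivial modulo $p^n$ and $H^0(\cY,\sO/b)=\fo/b$ for all $b\in\fo$. For suitable points $y,y'$ above $x$, the map $\rho_E(\sigma)$ is an automorphism of the lattice $x^*\cE$ which, modulo $p^n$, sends $u(y)$ to $u(y')$ for every global section $u$ of $\pi^*\cE/p^n$. Modulo $t$ the coordinates of $u$ are global functions, hence constants. Therefore $\rho_E(\sigma)\equiv1$ modulo $t$.

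The eigenvalues of $\rho_E(\sigma)$ on $E_x$ thus lie in the multiplicative group $1+t\fo$. The same then holds on all subquotients of sums of the $E_x^{\otimes a}\otimes(E_x^*)^{\otimes b}$, and in particular on the regular representation of the component group of $\overline G_{\rho_E}$. Every component contains some $\rho_E(\sigma)$, and an element of order $m$ has the eigenvalue $\zeta$ on the regular representation.
\end{proof}

\section{The Tannaka dual group of restricted kernel bundles}\label{kernel}

Let $E$ be as in Theorem \ref{appl}. Each of $E,E^{\otimes2},\dots,E^{\otimes r}$ is a direct sum of stable bundles of degree $0$ (\cite{hl}, Theorem 3.2.11). We say that a curve $X\subset\PP^r_{\Cp}$ has \emph{sufficiently high degree} if these finitely many summands remain stable on $X$.

As in \cite{kas}, where the condition is written $d\gg0$, such curves are supplied by Langer's restriction theorem (\cite{lan}, Theorem 5.2): a stable bundle on a smooth polarized variety $(Z,H)$ of dimension $\geq2$ remains stable on every smooth divisor in $|aH|$ once $a$ is large enough. Applying it $r-1$ times, we see that every complete intersection $D_1\cap\dots\cap D_{r-1}$ qualifies, provided that all $D_1\cap\dots\cap D_i$ are smooth and $0\ll\deg D_1\ll\dots\ll\deg D_{r-1}$.

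The following vanishing was observed in \cite{kas}, Lemma 4.4.

\begin{lemma}\label{vanish}
We have $H^0(\PP^r,E^{\otimes n})=0$ for $0<n<r$.
\end{lemma}

\begin{proof}
A summand $\sO(b_j)$ that maps to zero in $E$ splits off from both terms of the resolution, so we may assume there is none. Stability then gives $b_j<0$ for all $j$. The $n$-th tensor power of the resolution is a resolution $0\to C_n\to\dots\to C_0$ of $E^{\otimes n}$ by sums of line bundles, and those in $C_0$ have negative degree. Since $n<r$, we have $H^i(\PP^r,C_i)=0$ for $0\le i\le n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Assertion (1) holds by the choice of $X$ and because a trivial bundle on the special fibre is strongly semistable. Put $V=E_x$ and $G=G_{E|_X}$. Then $V$ is an irreducible $G$-module, and $G\subset\SL(V)$ because $\det E\cong\sO$.

By Theorem \ref{components}, $G/G^0$ is killed by $2$, hence abelian. So $(V^{\otimes n})^{G^0}$ is a sum of one-dimensional $G$-modules. For $n\le r$, the irreducible constituents of $V^{\otimes n}$ are the fibres of the stable summands of $E^{\otimes n}$, and a summand of rank one is $\sO_{\PP^r}$. Therefore $(V^{\otimes n})^{G^0}=(V^{\otimes n})^G$ for $n\le r$, and this space is zero for $0<n<r$ by Lemma \ref{vanish}.

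As $\End V\cong V\otimes\bigwedge^{r-1}V$ is a summand of $V^{\otimes r}$, we get $\End_{G^0}V=\End_GV=\Cp$. The normal subgroup $G^0$ acts semisimply on $V$, hence irreducibly. Being contained in $\SL(V)$, it is semisimple. Proposition \ref{invariants} below now gives $V=\bigotimes_iV_i$ and $G^0=\prod_i\SL(V_i)$, where the $r_i=\dim V_i$ are pairwise coprime. In particular, $G^0$ contains the group $\mu_r$ of all scalars in $\SL(V)$.

To finish (2), it remains to see that $G=G^0$ also for $(p,q)=(2,1)$. Conjugation by $g\in G$ preserves each factor $\SL(V_i)$, as the $r_i$ are distinct. It induces an inner automorphism of that factor, since an outer one would change the isomorphism class of $V_i$. By Schur's lemma, $g\in\mu_rG^0=G^0$.

For (3), suppose that $m\ge2$. Then $r$ is not a prime power, and $r/r_i\ge2$ for all $i$. The $\SL(V_i)$-module $V_i^{\otimes r}$ therefore contains $V_i^{\otimes2r_i}$, and hence $(\End V_i)^{\otimes2}=\End(V_i\otimes V_i)$. Here the identity and the flip are independent invariants. Thus $\dim H^0(X,E^{\otimes r})\ge2^m\ge4$.
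\end{proof}

\section{Invariants in tensor powers of irreducible modules}

Let $\fg$ be a semisimple Lie algebra over an algebraically closed field of characteristic $0$. We use the standard descriptions of fundamental modules (\cite{bou}, Chapitre VIII, and \cite{fh}). A module $V$ \emph{has an invariant in degree $N$} if $(V^{\otimes N})^\fg\ne0$. It then has one in every degree divisible by $N$. The first lemma is the well-known semigroup property of tensor multiplicities; see \cite{zel}, and \cite{ani} for a study of the degrees that occur.

\begin{lemma}\label{semigroup}
If all fundamental modules have an invariant in degree $N$, then so do all irreducible modules.
\end{lemma}

\begin{proof}
By the Borel--Weil theorem, $V(\lambda)=H^0(\mathcal B,L_\lambda)$ for equivariant line bundles on the flag variety $\mathcal B$ with $L_{\lambda+\mu}=L_\lambda\otimes L_\mu$. Invariants in $V(\lambda)^{\otimes N}$ are invariant sections of $L_\lambda^{\boxtimes N}$ on $\mathcal B^N$. As this variety is irreducible, a product of nonzero sections is nonzero.
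\end{proof}

\begin{lemma}\label{pieri}
If $\dim W=d$ and $1\le s\le d$, then the $\mathfrak{sl}(W)$-module $\bigwedge^sW$ has an invariant in degree $d$.
\end{lemma}

\begin{proof}
Build the Young diagram with $d$ rows and $s$ columns, column by column from top to bottom, adding $s$ boxes at a time. In each of the $d$ steps the new boxes lie in distinct rows. By Pieri's rule, $(\bigwedge^sW)^{\otimes d}$ contains $(\det W)^{\otimes s}$.
\end{proof}

\begin{prop}\label{invariants}
Let $V$ be a faithful irreducible $\fg$-module of dimension $r\ge2$ with no invariant in the degrees $1,\dots,r-1$. Then $V=\bigotimes_iV_i$ and $\fg=\bigoplus_i\mathfrak{sl}(V_i)$, where the $V_i$ have pairwise coprime dimensions $\geq 2$.
\end{prop}

\begin{proof}
Write $\fg=\bigoplus_i\fg_i$ with $\fg_i$ simple, and $V=\bigotimes_iV_i$ with $V_i$ a faithful irreducible $\fg_i$-module of dimension $r_i$. Let $n_i$ be the least positive degree in which $V_i$ has an invariant. The determinant shows that $n_i\le r_i$. Since $V$ has an invariant in degree $\mathrm{lcm}(n_i)$,
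\[r\le\mathrm{lcm}(n_i)\le\prod_in_i\le\prod_ir_i=r.\]
So $n_i=r_i$, and these numbers are pairwise coprime. We may therefore assume that $\fg$ is simple, and must show that $\fg=\mathfrak{sl}(V)$. Note that $r\le N$ for every $N\geq1$ as in Lemma \ref{semigroup}.

In type $A_l$ we can take $N=l+1$ by Lemma \ref{pieri}. Then $r\le l+1$, so the inclusion $\fg\subset\mathfrak{sl}(V)$ is an equality.

In type $D_l$ with $l\ge5$ odd, all fundamental modules except the two half-spin modules are self-dual. The half-spin modules are dual to each other, so by Clifford multiplication the tensor square of each contains the self-dual standard module. Thus we can take $N=4$. This is impossible, as $\dim\fg>\dim\mathfrak{sl}_4$.

In type $E_6$, the fundamental modules that are not self-dual are $W$, $\bigwedge^2W$ and their duals, where $\dim W=27$. By Lemma \ref{pieri} we can take $N=54$. The only nontrivial irreducible modules of dimension less than $78$ are $W$ and $W^*$. Both carry an invariant cubic form, which contradicts the hypothesis.

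In all other types $V$ is self-dual. This forces $r=2$ and $\fg\subset\mathfrak{sl}_2$, which is again impossible.
\end{proof}

\end{document}
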